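\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prb}{Problem}
\newtheorem*{embprb}{Embedding Problem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title[On subspaces of countably tight groups]{The embedding problem for
(first-countable) spaces and groups with countable tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that a Tychonoff space of countable tightness need not
embed into a topological group of countable tightness. We prove in ZFC that a
topological group containing the sequential fan with $\mathfrak d$ spines has
tightness at least $\mathfrak b$. The number $\mathfrak d$ cannot be lowered:
in the Cohen model the fan $S_\kappa$ embeds into a countably tight group
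exactly when $\kappa<\mathfrak d$. In particular, ZFC does not decide whether
$S_{\omega_1}$ has such an embedding. We also find in ZFC a separable locally
compact first-countable space that lies in no countably tight group.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study the subspaces of countably tight topological groups.
All spaces are Tychonoff, and all topological groups are Hausdorff. The
{\em tightness} $t(X)$ of a space $X$ is the least infinite cardinal $\tau$
such that the closure of every set $A\subset X$ is the union of the closures
of its subsets of size $\le\tau$. If $t(X)=\aleph_0$, then $X$ is called
{\em countably tight}. First-countable, Fr\'echet--Urysohn and sequential
spaces are all countably tight.

By a theorem of Markov, every space is a closed subspace of a topological
group. Which properties of the space can be passed on to the group is a
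classical theme of topological algebra, see Arhangel'skii's paper \cite{Ar80}
and the monograph \cite{AT}. For the tightness the question reads as follows.

\begin{embprb}
Is every countably tight space homeomorphic to a subspace of a countably tight
topological group? Is this so at least for Fr\'echet--Urysohn spaces, or for
first-countable spaces?
\end{embprb}

We have not traced the first appearance of this problem in print, and we know
of no published answer to any of its parts. We shall answer all of them
negatively in ZFC.

Let us first recall what is known. The answer is positive for metrizable
spaces, because they embed into Banach spaces. It is also positive for spaces
with a countable network and for countably tight compacta, because their free
topological groups are countably tight, see \cite{AT}.

The earlier negative results restrict either the group or the embedding.
Nyikos \cite{Ny} proved that a Fr\'echet--Urysohn group contains no copy of
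the countable sequential fan. Banakh \cite{Ba} (under a normality assumption)
and Banakh and Zdomskyy \cite[Lemma 4]{BZ} showed that a sequential group
cannot contain {\em closed} copies of both this fan and a metrizable space
that is not locally compact. Closedness is essential here, since the
sequential group $\mathbb R^\infty=\varinjlim\mathbb R^n$ contains both the
fan and the rationals. Finally, Arhangel'skii asked whether every countably
tight space embeds into the function space $C_p(Z)$ over a Lindel\"of space
$Z$, and Sakai \cite{Sa} showed that the two arrows space does not. Being a
first-countable compactum, that space does embed into a countably tight group.

Our first counterexample is a fan. For an infinite cardinal $\kappa$, the
{\em sequential fan} $S_\kappa$ is the set $(\kappa\times\omega)\cup\{*\}$
with the following topology. The points of $\kappa\times\omega$ are isolated,
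and a set containing the {\em vertex} $*$ is open if it contains all but
finitely many points of each {\em spine} $\{\alpha\}\times\omega$. The fan
$S_\kappa$ is a closed image of a metrizable space, so it is paracompact and
Fr\'echet--Urysohn.

For $f,g\in\omega^\omega$ we write $f\le g$ if $f(k)\le g(k)$ for all $k$, and
$f\le^*g$ if this holds for all but finitely many $k$. The cardinal
$\mathfrak d$ is the least size of a cofinal subset of $(\omega^\omega,\le)$,
and $\mathfrak b$ is the least size of an unbounded subset of
$(\omega^\omega,\le^*)$. One has
$\aleph_1\le\mathfrak b\le\mathfrak d\le\mathfrak c$, see \cite{Bl}.

\begin{theo}\label{main}
If a topological group $G$ contains a topological copy of the fan
$S_{\mathfrak d}$, then $t(G)\ge\mathfrak b$.
\end{theo}

The copy need not be closed, and the group need not be commutative.

\begin{cor}\label{nofan}
The Fr\'echet--Urysohn space $S_{\mathfrak d}$ embeds into no countably tight
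topological group, and hence into no sequential one.
\end{cor}

It has long been known that the products $S_\omega\times S_{\mathfrak c}$ and
$S_{\omega_1}\times S_{\omega_1}$ have uncountable tightness, see \cite{Ar72}
and \cite{GT}. So the {\em square} of a group containing an uncountable fan is
never countably tight. This does not solve the Embedding Problem, since
countable tightness is not productive even in the class of groups \cite{To}.
It may still suggest that Corollary~\ref{nofan} holds for every uncountable
fan. The next theorem shows that this is consistently false. A group is
{\em Boolean} if all its non-zero elements have order $2$, and
{\em precompact} if it is a subgroup of a compact group.

\begin{theo}\label{cohen}
Let $\kappa,\lambda$ be infinite cardinals with $\lambda^\kappa=\lambda$.
After adding $\lambda$ Cohen reals, the fan $S_\kappa$ is homeomorphic to a
closed subspace of a countably tight precompact Boolean group.
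\end{theo}

Suppose that $\lambda$ is uncountable and $\lambda^{<\lambda}=\lambda$. Under
GCH this holds for every uncountable regular $\lambda$. Adding $\lambda$ Cohen
reals makes $\mathfrak b=\aleph_1$ and $\mathfrak d=\mathfrak c=\lambda$, see
\cite{Bl}. Hence Theorems~\ref{main} and \ref{cohen} together decide the case
of every fan in such a model.

\begin{cor}\label{sharp}
Let $\lambda=\lambda^{<\lambda}$ be uncountable. After adding $\lambda$ Cohen
reals, a fan $S_\kappa$ embeds into a countably tight topological group if and
only if $\kappa<\mathfrak d$.
\end{cor}

Thus $S_{\mathfrak d}$ cannot be replaced by $S_{\mathfrak b}$ in
Theorem~\ref{main}. Since the Continuum Hypothesis gives
$\mathfrak d=\aleph_1$, we also obtain

\begin{cor}\label{indep}
The existence of a countably tight topological group containing
$S_{\omega_1}$ is independent of ZFC.
\end{cor}

In view of the behavior of products of fans, one might hope for a positive
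answer for spaces whose finite powers are all countably tight. There is,
however, a second obstruction, which occurs already among first-countable
spaces.

\begin{theo}\label{gap}
There is a separable locally compact first-countable space of cardinality
$\aleph_1$ that embeds into no countably tight topological group.
\end{theo}

By the positive results recalled above, such a space can be neither countable
nor compact. The space itself is not new: it is the space that van Douwen
\cite{vD} associated with a Hausdorff gap.

The following questions are left unanswered by our arguments.

\begin{prb}
Is it provable in ZFC that $S_\kappa$ embeds into a countably tight group for
every $\kappa<\mathfrak d$? Does $S_{\omega_1}$ have such an embedding under
Martin's Axiom with $\mathfrak c>\aleph_1$?
\end{prb}

\begin{prb}
Is it consistent that some sequential group contains $S_{\omega_1}$?
\end{prb}

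\begin{prb}
Does every countably tight Lindel\"of space embed into a countably tight
group?
\end{prb}

The next section contains the lemmas on which the three theorems rest.

\section*{On fans and $\omega_1$-sequences in topological groups}

The unit of a multiplicative group is denoted by $e$. A set
$F\subset S_\kappa\setminus\{*\}$ will be called {\em thin} if it meets each
spine in a finite set. If a fan is a subspace of a topological group and its
vertex is $e$, then each spine converges to $e$, and
\begin{equation}\label{thin}
\text{for each thin set $F$ there is a neighborhood $V=V^{-1}$ of $e$ with
$VV\cap F=\emptyset$.}
\end{equation}

In the first lemma we multiply the points of a fan by the terms of other
convergent sequences. This device goes back to Nyikos \cite{Ny}, and in the
form of a product of two doubly indexed families it is used in \cite{Ba} and
\cite[Lemma 4]{BZ}. The pattern of indices is the usual one showing that
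$S_\omega\times S_{\mathfrak c}$ is not countably tight.

\begin{lem}\label{cut}
Let $G$ be a topological group with $t(G)<\mathfrak b$, and let
$\{e\}\cup\{x_{k,n}:k,n\in\omega\}\subset G$ be a copy of $S_\omega$ with
vertex $e$ and spines $(x_{k,n})_{n\in\omega}$, $k\in\omega$. Let $H$ be
cofinal in $(\omega^\omega,\le)$, and for each $h\in H$ let
$(y_{h,k})_{k\in\omega}$ be a sequence in $G$ converging to $e$. Then there is
a function $m:H\to\omega$ such that
$$e\in\cl\{x_{k,h(k)}\,y_{h,k}:h\in H,\ k<m(h)\}.$$
\end{lem}

\begin{proof}
Put $z_{h,k}=x_{k,h(k)}y_{h,k}$. Let $V$ be a neighborhood of $e$. Since $H$
is cofinal, there is $h\in H$ with $x_{k,h(k)}\in V$ for all $k$. For large
$k$ we also have $y_{h,k}\in V$, and then $z_{h,k}\in VV$. Hence
$e\in\cl\{z_{h,k}:h\in H,\ k\in\omega\}$.

As $t(G)<\mathfrak b$, there is a set $H'\subset H$ with $|H'|<\mathfrak b$
and
$$e\in\cl\{z_{h,k}:h\in H',\ k\in\omega\}.$$
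Choose $u\in\omega^\omega$ with $h\le^*u$ for all $h\in H'$. By \eqref{thin},
there is a neighborhood $W=W^{-1}$ of $e$ such that $x_{k,n}\notin WW$
whenever $n\le u(k)$. For $h\in H'$ take $m(h)$ so large that
$$h(k)\le u(k)\quad\text{and}\quad y_{h,k}\in W\quad\text{for all }k\ge m(h),$$
and for $h\in H\setminus H'$ put $m(h)=0$.

If $h\in H'$ and $k\ge m(h)$, then $z_{h,k}\notin W$, for otherwise
$x_{k,h(k)}=z_{h,k}y_{h,k}^{-1}$ would belong to $WW$. Therefore $e$ lies in
the closure of $\{z_{h,k}:h\in H',\ k<m(h)\}$.
\end{proof}

Next we describe the groups used in Theorem~\ref{cohen}. Fix an infinite
cardinal $\kappa$. Let $B$ be the Boolean group of all finite subsets of
$\kappa\times\omega$, with symmetric difference as addition and with zero
$0=\emptyset$. For $w\in B$, a finite set $R\subset\kappa$ and $m\in\omega$
put
$$w_R=w\cap(R\times\omega),\qquad w^R=w\setminus(R\times\omega),\qquad
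N(R,m)=\{v\in B:v\cap(R\times m)=\emptyset\},$$
where $m=\{0,\dots,m-1\}$. Thus $w=w_R+w^R$, and $N(R,m)$ is a subgroup of
finite index in $B$.

Let $K=\mathbb Z_2\times\mathbb Z_2$. We shall use the following property of
this group:
\begin{equation}\label{klein}
\text{for every $j\ge2$, zero is a sum of exactly $j$ non-zero elements of
$K$.}
\end{equation}
Indeed, $a+a=0$ and $a+b+(a+b)=0$ for distinct non-zero $a,b\in K$, and each
of these sums can be lengthened by $a+a$.

\begin{dfn}
A {\em coloring} is a map $c:\kappa\times\omega\to K$ that vanishes at all but
finitely many points of each spine. Its {\em kernel} is the subgroup
$$\ker c=\Big\{w\in B:\sum_{x\in w}c(x)=0\Big\}.$$
A coloring $c$ {\em covers} a function $f\in\omega^\kappa$ if
$c(\alpha,n)\ne0$ whenever $n<f(\alpha)$. A family $\mathcal C$ of colorings
is {\em cofinal} if each $f\in\omega^\kappa$ is covered by a member of
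$\mathcal C$.
\end{dfn}

For a family $\mathcal C$ of colorings, the {\em basic subgroups} of $B$ are
the finite intersections of the subgroups $N(R,m)$ and $\ker c$,
$c\in\mathcal C$. By $B_{\mathcal C}$ we denote $B$ with the group topology in
which the basic subgroups form a neighborhood base at zero.

\begin{lem}\label{copy}
If $\mathcal C$ is cofinal, then $B_{\mathcal C}$ is a Hausdorff precompact
group, and $S=\{w\in B:|w|\le1\}$ is a closed subspace of $B_{\mathcal C}$
homeomorphic to $S_\kappa$.
\end{lem}

\begin{proof}
The basic subgroups have finite index and their intersection is $\{0\}$, so
$B_{\mathcal C}$ is Hausdorff and precompact. If $w\subset R\times m$, then
the neighborhood $w+N(R,m)$ of $w$ consists of supersets of $w$. This shows
that $S$ is closed and that its non-zero points are isolated in $S$.

Identify $*$ with $0$, and $(\alpha,n)$ with $\{(\alpha,n)\}$. Each basic
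subgroup contains all but finitely many points of each spine. Conversely, each
thin set lies in $\{(\alpha,n):n<f(\alpha)\}$ for some $f\in\omega^\kappa$,
and so it misses the kernel of any coloring that covers $f$. Hence the
neighborhoods of $0$ in $S$ are exactly those of the vertex in $S_\kappa$.
\end{proof}

\begin{dfn}
A set $A\subset B$ is {\em wide} if for every finite $R\subset\kappa$ and
every $m\in\omega$ there is $w\in A\cap N(R,m)$ with $|w^R|\ge2$.
\end{dfn}

A wide set is non-empty, and being wide is absolute between transitive models
of ZFC. Only wide sets can witness uncountable tightness of $B_{\mathcal C}$.

\begin{lem}\label{narrow}
Let $\mathcal C$ be cofinal. If a set $A\subset B_{\mathcal C}$ is not wide
and $0\in\cl A$, then $0\in\cl A'$ for some countable set $A'\subset A$.
\end{lem}

\begin{proof}
Fix $R$ and $m_0$ such that $w^R\in S$ for all $w\in A\cap N(R,m_0)$. Let $U$
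be a basic subgroup. It contains all but finitely many points of
$R\times\omega$, together with their finite sums. So there is a number
$m(U)\ge m_0$ such that
\begin{equation}\label{root}
w_R\in U\quad\text{for all }w\in N(R,m(U)).
\end{equation}

For $m\ge m_0$ put $T_m=\{w^R:w\in A\cap N(R,m)\}\subset S$. We claim that
$0\in\cl T_m$. Given a basic subgroup $U$, pick a point
$w\in A\cap U\cap N(R,m)\cap N(R,m(U))$. By \eqref{root}, the point
$w^R=w+w_R$ belongs to $U\cap T_m$, which proves the claim.

The space $S$ is countably tight by Lemma~\ref{copy}. So there are countable
sets $A_m\subset A\cap N(R,m)$ with $0\in\cl\{w^R:w\in A_m\}$. Let
$A'=\bigcup_{m\ge m_0}A_m$. For a basic subgroup $U$ choose $w\in A_{m(U)}$
with $w^R\in U$. Then $w=w_R+w^R\in U$ by \eqref{root}. Hence $0\in\cl A'$.
\end{proof}

Wide sets will be handled by generic colorings. The argument is of the kind
introduced by Hajnal and Juh\'asz \cite{HJ} to obtain hereditarily separable
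subspaces of Cantor cubes by forcing. For the standard facts on forcing we
refer to \cite{Ku}.

Let $E$ be the countable set of all eventually zero sequences in $K$, and let
$\Fn(I,E)$ be the set of finite partial functions from a set $I$ to $E$,
ordered by reverse inclusion. We identify a generic filter on $\Fn(I,E)$ with
its union, which is a function $I\to E$. Fix a non-zero element $a\in K$. For
$f\in\omega^\kappa$ and $s:\kappa\to E$ put
$$c_{f,s}(\alpha,n)=
\begin{cases}
a&\text{if $n<f(\alpha)$ and $s(\alpha)(n)=0$,}\\
s(\alpha)(n)&\text{otherwise.}
\end{cases}$$
Then $c_{f,s}$ is a coloring that covers $f$.

\begin{lem}\label{generic}
Let $\mathbf W$ be a transitive model of ZFC containing a function
$f\in\omega^\kappa$ and a wide set $A\subset B$. If $s:\kappa\to E$ is
$\Fn(\kappa,E)$-generic over $\mathbf W$, then $A\cap\ker c_{f,s}$ is wide.
\end{lem}

\begin{proof}
Fix a finite set $R\subset\kappa$, a number $m\in\omega$ and a condition
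$p\in\Fn(\kappa,E)$. By genericity, it suffices to find $w\in A\cap N(R,m)$
with $|w^R|\ge2$ and an extension of $p$ that forces $w\in\ker c_{f,s}$.

Extending $p$, we may assume that its domain $Q$ contains $R$. Choose
$l\ge m$ such that $f(\alpha)\le l$ and $p(\alpha)(n)=0$ for all $\alpha\in Q$
and $n\ge l$. Since $A$ is wide, there is $w\in A\cap N(Q,l)$ with
$|w^Q|\ge2$. In particular, $w\in N(R,m)$ and $|w^R|\ge2$.

By \eqref{klein}, there is a map $\varphi:w^Q\to K\setminus\{0\}$ with
$\sum_{x\in w^Q}\varphi(x)=0$. The finitely many spines that meet $w^Q$ have
their indices outside $Q$. So $p$ has an extension $q$ with
$q(\alpha)(n)=\varphi(\alpha,n)$ for all $(\alpha,n)\in w^Q$. If $q\subset s$,
then $c_{f,s}$ agrees with $\varphi$ on $w^Q$, because $\varphi$ has no zero
values. Also, $c_{f,s}$ vanishes on $w_Q$ by the choice of $l$. Hence $q$
forces $w\in\ker c_{f,s}$.
\end{proof}

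The last lemma provides the obstruction used in Theorem~\ref{gap}. The ordinal
$\omega_1$ carries the order topology.

\begin{lem}\label{tails}
Let $G$ be a countably tight topological group, and let
$u_0,u_1:\omega_1\to G$ be continuous maps with $u_0(\alpha)\ne u_1(\alpha)$
for all $\alpha$. Then for some $\gamma<\omega_1$ the sets
$u_0([\gamma,\omega_1))$ and $u_1([\gamma,\omega_1))$ have disjoint open
neighborhoods in $G$.
\end{lem}

\begin{proof}
The map $z(\alpha)=u_0(\alpha)^{-1}u_1(\alpha)$ is continuous and omits the
value $e$. Each countable subset of $z(\omega_1)$ lies in one of the compact
sets $z([0,\delta])$, $\delta<\omega_1$, and so its closure misses $e$. Since
$G$ is countably tight, $e\notin\cl\,z(\omega_1)$. Choose an open neighborhood
$V=V^{-1}$ of $e$ with $VV\cap z(\omega_1)=\emptyset$.

We claim that there is $\gamma<\omega_1$ such that
$u_i(\alpha)\in u_i(\gamma)V$ for all $\alpha\ge\gamma$ and both $i$.
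Otherwise we could construct countable ordinals $\gamma_0<\gamma_1<\cdots$
such that for each $k$ at least one of the two points
$u_i(\gamma_k)^{-1}u_i(\gamma_{k+1})$, $i=0,1$, lies outside $V$. But
$(\gamma_k)$ converges in $\omega_1$, so both of these points tend to $e$ as
$k\to\infty$. This proves the claim.

The open sets $u_0(\gamma)V$ and $u_1(\gamma)V$ are disjoint because
$z(\gamma)\notin VV$.
\end{proof}

\section*{Proofs of the Main Results}

\subsection*{Proof of Theorem~\ref{main}}
Assume that $G$ contains a copy of $S_{\mathfrak d}$ and that
$t(G)<\mathfrak b$. After a translation, the vertex of this copy is $e$. Fix a
cofinal set $D\subset(\omega^\omega,\le)$ of size $\mathfrak d$. For each
$g\in D$ the set $H_g=\{h\in D:h\ge g\}$ is also cofinal. There are
$\mathfrak d$ pairs $(g,h)$ with $g\in D$ and $h\in H_g$, so the spines of the
fan can be listed without repetitions as
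$$(x_{k,n})_{n\in\omega}\quad(k\in\omega)\qquad\text{and}\qquad
(y^g_{h,k})_{k\in\omega}\quad(g\in D,\ h\in H_g).$$
The spines of the first kind form, together with $e$, a copy of $S_\omega$.

For each $g\in D$, Lemma~\ref{cut} gives a function $m_g:H_g\to\omega$ such
that $e$ lies in the closure of the set
$$Z_g=\{x_{k,h(k)}\,y^g_{h,k}:h\in H_g,\ k<m_g(h)\}.$$
Different pairs $(g,h)$ use different spines. Therefore the set
$$F=\{y^g_{h,k}:g\in D,\ h\in H_g,\ k<m_g(h)\}$$
is thin. By \eqref{thin}, there is a neighborhood $V=V^{-1}$ of $e$ with
$VV\cap F=\emptyset$.

Since $D$ is cofinal, there is $g\in D$ such that $x_{k,n}\in V$ whenever
$n\ge g(k)$. The set $Z_g$ meets $V$, so $x_{k,h(k)}y^g_{h,k}\in V$ for some
$h\in H_g$ and $k<m_g(h)$. As $h(k)\ge g(k)$, we also have $x_{k,h(k)}\in V$.
Then
$$y^g_{h,k}=x_{k,h(k)}^{-1}\cdot\big(x_{k,h(k)}\,y^g_{h,k}\big)\in VV\cap F,$$
which contradicts the choice of $V$.

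\subsection*{Proof of Theorem~\ref{cohen}}
Let $\mathbf V$ be the ground model. By K\"onig's theorem,
$\lambda^\kappa=\lambda$ implies $\mathrm{cf}(\lambda)>\kappa$. The poset
$\mathbb P=\Fn(\lambda\times\kappa,E)$ has size $\lambda$, satisfies the
countable chain condition, and is forcing equivalent to the poset adding
$\lambda$ Cohen reals. Let $s:\lambda\times\kappa\to E$ be $\mathbb P$-generic
over $\mathbf V$. Put $s_\eta=s(\eta,\cdot)$ for $\eta<\lambda$, and
$\mathbf V_I=\mathbf V[s|I]$ for each set $I\subset\lambda\times\kappa$ in
$\mathbf V$. By the product lemma,
\begin{equation}\label{product}
\text{$s_\eta$ is $\Fn(\kappa,E)$-generic over $\mathbf V_I$ whenever
$I\cap(\{\eta\}\times\kappa)=\emptyset$.}
\end{equation}

First we define the group. Call a {\em code} any sequence
$(\mathcal A_\alpha,\psi_\alpha)_{\alpha<\kappa}\in\mathbf V$ in which
$\mathcal A_\alpha$ is a maximal antichain of $\mathbb P$ and
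$\psi_\alpha:\mathcal A_\alpha\to\omega$. A code determines the function
$\alpha\mapsto\psi_\alpha(p_\alpha)$, where $p_\alpha$ is the unique member of
$\mathcal A_\alpha$ contained in $s$. Every $f\in\omega^\kappa$ in
$\mathbf V[s]$ is determined by a code. Since antichains are countable, there
are at most $(\lambda^{\aleph_0})^\kappa=\lambda$ codes. Since
$\mathrm{cf}(\lambda)>\kappa$, all conditions occurring in a given code belong
to $\Fn(\eta\times\kappa,E)$ for some $\eta<\lambda$.

In $\mathbf V$, list the codes in a sequence of length $\lambda$ in which each
code appears cofinally often. If all conditions of the $\eta$-th code belong
to $\Fn(\eta\times\kappa,E)$, let $f_\eta$ be the function determined by this
code. Otherwise let $f_\eta$ be the zero function. Put
$c_\eta=c_{f_\eta,s_\eta}$. Then
\begin{equation}\label{stage}
f_\eta\in\mathbf V_{\eta\times\kappa}\quad\text{and}\quad
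c_\eta\in\mathbf V_{(\eta+1)\times\kappa}.
\end{equation}
Every $f\in\omega^\kappa$ in $\mathbf V[s]$ equals some $f_\eta$, so the
family $\mathcal C=\{c_\eta:\eta<\lambda\}$ is cofinal in $\mathbf V[s]$. By
Lemma~\ref{copy}, it remains to prove that the group $B_{\mathcal C}$ is
countably tight, and it is enough to check this at zero.

Let $A\subset B$ be a set in $\mathbf V[s]$ with $0\in\cl A$. For a finite set
$F\subset\lambda$ put
$$A_F=A\cap\bigcap_{\eta\in F}\ker c_\eta,$$
where $A_\emptyset=A$. The kernels are open subgroups, so $0\in\cl A_F$. If
some $A_F$ is not wide, then Lemma~\ref{narrow} gives the required countable
subset of $A$. Assume therefore that every $A_F$ is wide.

In $\mathbf V$, take a sufficiently large regular cardinal $\theta$ and a
countable elementary submodel $M$ of $H(\theta)$ that contains $\kappa$,
$\lambda$, $\mathbb P$, the list of codes, and a name for $A$. Put
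$I=M\cap(\lambda\times\kappa)$. We shall prove that $0$ lies in the closure of
the countable set $A\cap M$. Every maximal antichain of $\mathbb P$ that
belongs to $M$ is countable. Hence it is contained in $M$, and so in
$\Fn(I,E)$.

We claim that
\begin{equation}\label{reflect}
\text{for each finite $F\subset\lambda\cap M$ the set $A_F\cap M$ is wide and
belongs to $\mathbf V_I$.}
\end{equation}
Since $F\in M$, the model $M$ contains a name $\dot A_F$ for $A_F$. For each
$w\in B\cap M$ it also contains a maximal antichain of conditions that decide
the statement $w\in\dot A_F$. Consequently,
$$A_F\cap M=\{w\in B\cap M:\text{some finite $p\subset s|I$ forces
$w\in\dot A_F$}\}\in\mathbf V_I.$$

To see that this set is wide, fix a finite set $R\subset\kappa$ and
$m\in\omega$. The finite set $Q=R\cap M$ belongs to $M$. By elementarity, $M$
contains a maximal antichain each of whose members $p$ has one of the
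following properties:
\begin{enumerate}
\item[(i)] $p$ forces that no $w\in\dot A_F\cap N(Q,m)$ has $|w^Q|\ge2$;
\item[(ii)] there is $w\in N(Q,m)$ with $|w^Q|\ge2$ such that $p$ forces
$w\in\dot A_F$.
\end{enumerate}
Let $p$ be the member of this antichain that is contained in $s$. Then
$p\in M$, and $p$ satisfies (ii) because $A_F$ is wide. By elementarity, the
witness $w$ in (ii) can be chosen in $M$. Being finite, $w$ is a subset of
$M$, so it does not meet $(R\setminus Q)\times\omega$. Thus
$w\in A_F\cap M\cap N(R,m)$ and $|w^R|=|w^Q|\ge2$. This proves
\eqref{reflect}.

Now let $F\subset\lambda$ be an arbitrary finite set, and let
$\eta_1<\dots<\eta_r$ be the elements of $F\setminus M$. Define
$$C_0=A_{F\cap M}\cap M\qquad\text{and}\qquad
C_j=C_{j-1}\cap\ker c_{\eta_j}\quad(1\le j\le r),$$
so that $C_r=A_F\cap M$. The set $C_0$ is wide by \eqref{reflect}. Suppose
that $C_{j-1}$ is wide, and consider the model
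$\mathbf W=\mathbf V_{I\cup(\eta_j\times\kappa)}$. By \eqref{stage} and
\eqref{reflect}, it contains $f_{\eta_j}$, $C_0$ and
$c_{\eta_1},\dots,c_{\eta_{j-1}}$, and hence also $C_{j-1}$. Since
$\eta_j\notin M$, the set $\{\eta_j\}\times\kappa$ is disjoint from
$I\cup(\eta_j\times\kappa)$. So $s_{\eta_j}$ is generic over $\mathbf W$ by
\eqref{product}, and $C_j$ is wide by Lemma~\ref{generic}.

By induction, $A_F\cap M$ is wide. In particular, it meets every subgroup
$N(R,m)$. As $F$ was arbitrary, $A\cap M$ meets every basic subgroup of
$B_{\mathcal C}$, that is, $0\in\cl(A\cap M)$.

\subsection*{Proof of Theorem~\ref{gap}}
For $a,b\subset\omega$ write $a\subset^*b$ if $a\setminus b$ is finite. By
Hausdorff's theorem \cite{Ha}, there are infinite sets
$a^i_\alpha\subset\omega$, where $i\in\{0,1\}$ and $\alpha<\omega_1$, such
that
\begin{enumerate}
\item[(a)] if $\beta<\alpha$, then $a^i_\beta\subset^*a^i_\alpha$ and
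$a^i_\alpha\setminus a^i_\beta$ is infinite;
\item[(b)] $a^0_\alpha\cap a^1_\beta$ is finite for all $\alpha,\beta$;
\item[(c)] there is no $c\subset\omega$ such that $a^0_\alpha\subset^*c$ and
$a^1_\alpha\cap c$ is finite for all $\alpha$.
\end{enumerate}
We recall the space associated with such a gap, cf.\ \cite{vD}. Let $X$ be the
disjoint union of $\omega$ and $\omega_1\times\{0,1\}$. Put
$a^i_{-1}=\emptyset$, and for $-1\le\beta<\alpha<\omega_1$ let
$$O^i(\beta,\alpha)=\big((\beta,\alpha]\times\{i\}\big)\cup
(a^i_\alpha\setminus a^i_\beta).$$
The points of $\omega$ are isolated. The basic neighborhoods of a point
$(\alpha,i)$ are the sets $O^i(\beta,\alpha)\setminus F$, where
$-1\le\beta<\alpha$ and $F\subset\omega$ is finite. If
$\beta\le\beta'<\alpha'\le\alpha$, then by (a) the difference
$O^i(\beta',\alpha')\setminus O^i(\beta,\alpha)$ is a finite subset of
$\omega$. So we have defined a topology in which the basic neighborhoods are
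open.

The space $X$ is first-countable and has cardinality $\aleph_1$. The set
$\omega$ is dense in $X$, and the maps $u_i:\omega_1\to X$,
$u_i(\alpha)=(\alpha,i)$, are continuous. The space $X$ is Hausdorff, because
the points of $\omega$ are closed and open, $O^i(-1,\beta)$ is disjoint from
$O^i(\beta,\alpha)$, and $O^0(-1,\alpha)\cap O^1(-1,\beta)$ is a finite subset
of $\omega$ by (b).

Let us check by induction on $\alpha$ that the open sets
$L^i_\alpha=O^i(-1,\alpha)$ are compact. Put $L^i_{-1}=\emptyset$. The part of
$L^i_\alpha$ lying outside a basic neighborhood $O^i(\beta,\alpha)\setminus F$
of $(\alpha,i)$ is the union of a finite set and $L^i_\alpha\cap L^i_\beta$.
The latter set is obtained from the compact set $L^i_\beta$ by removing
finitely many isolated points, so it is compact. Hence $L^i_\alpha$ is compact.
It follows that $X$ is locally compact, and therefore Tychonoff. It also
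follows that each set $O^i(\beta,\alpha)=L^i_\alpha\setminus L^i_\beta$ is
compact.

Suppose that $X$ is a subspace of a countably tight topological group. By
Lemma~\ref{tails}, there are $\gamma<\omega_1$ and disjoint open sets
$U_0,U_1\subset X$ with $[\gamma,\omega_1)\times\{i\}\subset U_i$ for $i=0,1$.
For $\alpha>\gamma$ the set $O^i(\gamma,\alpha)\setminus U_i$ is compact and
consists of isolated points, so it is finite. Thus
$$a^i_\alpha\setminus a^i_\gamma\subset^*U_i\cap\omega\qquad(i=0,1).$$
By (a), this holds for $\alpha\le\gamma$ as well. Put
$$c=\big((U_0\cap\omega)\cup a^0_\gamma\big)\setminus a^1_\gamma.$$
For every $\alpha$ we have
$a^0_\alpha\subset^*(U_0\cap\omega)\cup a^0_\gamma$, and so
$a^0_\alpha\subset^*c$ by (b). On the other hand, the set
$$a^1_\alpha\cap c\subset\big((a^1_\alpha\setminus a^1_\gamma)\cap U_0\big)
\cup(a^1_\alpha\cap a^0_\gamma)$$
is finite, by (b) and because $U_0\cap U_1=\emptyset$. This contradicts (c).

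\end{document}
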